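\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Almost Fuchsian manifolds without CMC foliations]{Almost Fuchsian Manifolds without Constant Mean Curvature Foliations in Dimensions Five and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture attributed to Thurston predicts that every almost Fuchsian three-manifold is foliated by closed surfaces of constant mean curvature. We prove that the corresponding statement is false in every dimension at least five. In these dimensions, every closed arithmetic hyperbolic manifold of simplest type is covered by an almost Fuchsian manifold that has no such foliation, monotone or not.
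\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Theorem}
A Fuchsian manifold is the warped product $dr^2+\cosh^2(r)\,g_\Sigma$ over a closed hyperbolic $n$-manifold $\Sigma$. Its slices have constant mean curvature (CMC) $n\tanh r$. Huang, Zhang and Zhou \cite{HZZ}, following \cite{HLZ20}, used the slices of such warped products as barriers, in all dimensions, to show that graphs satisfying an angle condition converge to the central slice under the mean curvature flow. This is the case $c=0$ of the flow
\begin{equation}\label{flow}
\frac{\pa F}{\pa t}=-(H-c)\nu .
\end{equation}
Here $H$ is the sum of the principal curvatures for the outward normal $\nu$, so that it is positive on spheres.

The warped structure is lost when the hyperbolic metric is deformed. The basic question is whether the foliation by stationary solutions of \eqref{flow} survives. The natural setting for it goes back to Uhlenbeck \cite{Uhl}.

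\begin{Def}\label{def}
A complete hyperbolic manifold $M^{n+1}\cong\Sigma\times\R$ is {\bf almost Fuchsian} if $\Sigma\times\{0\}$ is a closed minimal hypersurface with principal curvatures in $(-1,1)$. A {\bf CMC foliation} of $M$ is a continuous, open, proper map $\tau:M\to\R$ whose level sets are smooth embedded hypersurfaces, each of constant mean curvature.
\end{Def}

Since $M$ has two ends, every foliation by closed CMC leaves in the usual sense has this form. We assume nothing about the topology of the leaves, and their mean curvature need not be monotone.

For $n=2$, a conjecture attributed to Thurston says that every almost Fuchsian manifold has a monotone CMC foliation; see \cite{HLZ23}. Mazzeo and Pacard \cite{MP} foliated the ends. The conjecture was proved near the Fuchsian locus by Choudhury, Mazzoli and Seppi \cite{CMS}, and under a uniform smallness condition by Huang, Lin and Zhang \cite{HLZ23}, who used \eqref{flow}. Its conclusion can fail for general quasi-Fuchsian manifolds \cite{HW13}. In all dimensions, star-shaped boundary data at infinity give CMC foliations of $\HH^{n+1}$ \cite{Cos}. To our knowledge, no almost Fuchsian manifold without a CMC foliation was known in any dimension.

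\begin{theorem}\label{main}
For every $n\ge4$ there is an almost Fuchsian manifold $M^{n+1}$ that has no CMC foliation. It can be chosen to cover any given closed arithmetic hyperbolic $(n+1)$-manifold $M_0$ of simplest type.
\end{theorem}

Such manifolds $M_0$ exist in all dimensions. For $4\le n\le6$ we deduce that, for some $c$, the energy of \eqref{flow} has two distinct smooth minimizers (Corollary \ref{two}). We do not decide the original case $n=2$, nor the case $n=3$.

The counterexample rests on the following fact. Let $j=\lfloor n/2\rfloor$. A $j$-dimensional set at infinity supports large hypersurfaces of mean curvature close to $n$, however little it is thickened, while a $(j-1)$-dimensional set supports none. The same threshold occurs in the Loewner--Nirenberg problem \cite{LN}. On the other hand, $j$ is just small enough for a suitably thickened $j$-dimensional dumbbell to bound a minimal hypersurface with principal curvatures in $(-1,1)$. The leaves over the two ends of the dumbbell would have to collide. We then realize this picture, approximately, by closed hypersurfaces. We do so by cutting and pasting totally geodesic hypersurfaces along $j$ mutually crossing families of walls, organized by a discrete conjugate net \cite{BS}. The closest earlier constructions are bending \cite{JM}, the manifolds of Gromov and Thurston \cite{GT}, and the surgery on two totally geodesic hypersurfaces of Han and Jiang \cite{HJ}.

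\subsection{Outline of the paper}
Section 2 contains the tools, including the threshold just described and a curvature bound for minimal graphs over convex unions of balls. In Section 3 we build the dumbbells, pass to closed hypersurfaces, and prove Theorem \ref{main}.

\section{Preliminaries}

Throughout, $n\ge4$, $j=\lfloor n/2\rfloor$ and $m=n-j$, so that $2\le j\le m\le j+1$. We use the upper half-space model, with points $X=(x,y,z)\in\R^j\times\R^m\times(0,\infty)$. We put $Y=y/z$ and call $\{y=0\}\cong\HH^{j+1}$ the \emph{axis}. The ideal boundary of a set $Z$ is $\pa_\infty Z\subset S^n=\R^n\cup\{\infty\}$.

Let $\mathcal Q$ be the span of $1,x_i,y_i,|X|^2$. The functions $\ell/z$ with $\ell\in\mathcal Q$ are the linear functions of the hyperboloid model in $\R^{n+1,1}$. Linear functions $\alpha,\beta$ satisfy
\begin{equation}\label{lin}
\nabla^2\alpha=\alpha g,\qquad \langle\nabla\alpha,\nabla\beta\rangle=\langle\alpha,\beta\rangle+\alpha\beta ,
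\end{equation}
where $\langle\alpha,\beta\rangle$ is the Minkowski product.

\subsection{Almost Fuchsian domains}
A \emph{minimizer} is a set that minimizes perimeter under compactly supported changes. A set $E$ is an \emph{almost minimizer} if
\[
\Per(E;B)\le\Per(F;B)+(n+1)|E\triangle F|
\]
whenever $B$ is a unit ball and $E\triangle F\Subset B$. We use closed representatives and the following standard facts \cite{Mag}. Both classes are compact, with local Hausdorff convergence of the sets and of their boundaries. At a boundary point, the set and its complement have positive lower density. A boundary point touched from one side by a smooth hypersurface is regular. Finally, a minimizing boundary that is close to a minimal hypersurface of bounded geometry is locally a graph over it, with $C^2$ norm controlled by the distance.

Let $\Sigma$ be a complete connected hypersurface of $\HH^{n+1}$ with principal curvatures $|k_i|\le\lambda<1$. We recall its basic properties \cite{Uhl,Eps,ES}. It is a properly embedded disc, and $\pa_\infty\Sigma$ is a topological sphere with complementary domains $\Omega^\pm$. The signed distance $d$ from $\Sigma$ is smooth and tends to $\pm\infty$ at $\Omega^\pm$. Its level sets have principal curvatures
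\begin{equation}\label{par}
\tanh(d+\artanh k_i).
\end{equation}
In particular $|d|\le\artanh\lambda$ on the convex hull of $\pa_\infty\Sigma$. If $\Sigma_k\to\Sigma$ locally smoothly with a common $\lambda$, then $\Omega_k^-\to\Omega^-$. By this we mean that each compact subset of $\Omega^\pm$ eventually lies in $\Omega_k^\pm$.

When $\Sigma$ is minimal, we call $\Omega^-$ an \emph{almost Fuchsian domain with constant $\lambda$}. If a torsion-free discrete group acts cocompactly on such a $\Sigma$ and preserves its sides, the quotient of $\HH^{n+1}$ is an almost Fuchsian manifold.

Let $\Omega\subset\R^n$ be a bounded domain with connected Lipschitz boundary. By \cite{And} it is \emph{spanned} by a minimizer $E$: this set contains the open half-spaces over round discs in $\Omega$ and misses those over round discs outside $\Omega$. If $\pa E$ is smooth with $|k_i|\le\lambda<1$, then $\Omega$ is almost Fuchsian. Indeed, the ideal boundary of a component of $\pa E$ is a sphere in $\pa\Omega$, and hence is all of $\pa\Omega$.

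\begin{lem}\label{stab}
{\rm(a)} Let $\Sigma$ be minimal with $|k_i|\le\lambda<1$. If $E$ is a minimizer, $\pa E\ne\emptyset$, and $d$ is bounded on $\pa E$, then $\pa E=\Sigma$.

{\rm(b)} If $E$ spans a $C^1$ domain, then $\pa E$ is smooth near infinity and its curvature tends to zero there.

{\rm(c)} Let $\Omega$ be a bounded almost Fuchsian $C^1$ domain. If $\pa\Omega_k\to\pa\Omega$ as local graphs in the Lipschitz norm, then $\Omega_k$ is almost Fuchsian for large $k$.
\end{lem}

\begin{proof}
(a) Suppose that $\sup_{\pa E}d>0$. After applying isometries and taking limits of $E$ and $\Sigma$, we may assume that the supremum is attained. By \eqref{par} the corresponding level set has positive mean curvature, contradicting the maximum principle. The same argument applies to $-d$.

(b), (c) Let $E_k$ span $\Omega_k$, where $\Omega_k=\Omega$ in (b), and let $X_k\in\pa E_k$. If $z(X_k)\to0$, translate and dilate $X_k$ to a fixed point. Then $\pa\Omega_k$ subconverges to a hyperplane, so $\pa E_k$ subconverges smoothly to a vertical hyperplane. This proves (b). If in (c) the points $X_k$ converge in $\HH^{n+1}$, then $\pa E_k\to\Sigma$ smoothly by (a). Thus $\pa E_k$ is smooth with $|k_i|\le\lambda+o(1)$.
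\end{proof}

\subsection{Hulls of bounded mean curvature}
We use a variant of White's $(m,h)$-sets \cite{Whi}. A closed set $Z\subset\HH^{n+1}$ is an \emph{$h$-set} if
\[
\operatorname{div}(\nabla f/|\nabla f|)\le h
\]
at every local maximum of $f|_Z$ with $\nabla f\ne0$, for every smooth $f$. Examples are regions whose boundary has mean curvature at most $h$, and minimizing boundaries when $h=0$. Perturbing $f$ to make the maximum strict shows two things. The closure of a union of $h$-sets is an $h$-set, and so is a local Hausdorff limit of $(h+o(1))$-sets.

For a round disc $D\subset S^n$, let $d_D$ be the signed distance from the hyperplane over $\pa D$, negative on the side of $D$. If $Z$ is a nonempty $h$-set and $\overline D\cap\pa_\infty Z=\emptyset$, then $d_D$ attains its minimum on $Z$. Hence $h>-n$, and if $h<n$ then
\begin{equation}\label{cap}
d_D\ge-\omega(h)\quad\text{on }Z,\qquad\text{where }\omega(h)=\artanh(h/n).
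\end{equation}
In particular, in the Euclidean metric,
\begin{equation}\label{cone}
\dist\big((x,y),\pa_\infty Z\big)\le e^{\omega(h)}z\qquad\text{for }(x,y,z)\in Z.
\end{equation}
So for a compact set $C\subset\R^n$ and $0\le h<n$ there is a largest $h$-set with ideal boundary in $C$. We call it the \emph{hull} $\mathcal H_h(C)$. By \eqref{cap} it is bounded in $\R^{n+1}$.

\begin{lem}\label{invisible}
Let $Z$ be an $h$-set with $0\le h<n$. If $\pa_\infty Z$ is contained in a $(j-1)$-plane near $\zeta\in\R^n$, then $\zeta\notin\pa_\infty Z$.
\end{lem}

\begin{proof}
Let $r$ be the distance from the copy of $\HH^j$ over that plane. By \eqref{cone}, $r$ is bounded on $Z$ near $\zeta$. If $\zeta\in\pa_\infty Z$, then isometries preserving $\HH^j$ produce, in the limit, a nonempty $h$-set on which $r$ is bounded. After a second such limit, $r$ attains its maximum. The level sets of $r$ have mean curvature $j\tanh r+m\coth r>n$, so this maximum is $0$. Choose Euclidean coordinates $w_1,w_2$ vanishing on $\HH^j$. For large $A$, the function $w_1+Aw_2^2$ contradicts the definition of an $h$-set.
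\end{proof}

\begin{lem}\label{visible}
If a compact set $C\subset\R^j\times\{0\}$ has interior in $\R^j$, then each point of the axis lies in $\mathcal H_h(C)$ for some $h<n$.
\end{lem}

\begin{proof}
Take a ball $D\subset\R^n$ centered in $\R^j$ with $\overline D\cap\R^j\subset C$, and put $\xi=-\sinh d_D$. The components of $w=(\xi,Y)$ are orthonormal linear functions. For small $\eps>0$ consider the smooth convex set
\[
B=\{\xi\ge-1,\ |Y|^2\le4u\theta\}\subset\R^{m+1},\qquad u=\xi+1,\quad\theta=(1+\eps u)^{-1}.
\]
Since $Y$ is bounded on $B$, the region $Z_A=\{w/A\in B\}\subset\HH^{n+1}$ has ideal boundary in $C$. These regions exhaust the axis as $A\to\infty$.

Let $c$, $\mathrm{II}$ and $H_B$ be the Euclidean support function, second fundamental form and mean curvature of $\pa B$. At a point $b\in\pa B$ let $b^T$ be the tangential part of $b$, and put $t=Ac$. By \eqref{lin}, the mean curvature of $\pa Z_A$ is
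\[
H=\frac{nt+H_B/A+A\,\mathrm{II}(b^T,b^T)/(1+t^2)}{\sqrt{1+t^2}}\le\frac{nt+\Theta/t}{\sqrt{1+t^2}},
\]
where $\Theta=cH_B+\mathrm{II}(b^T,b^T)/c$. With $v=u(2-\theta)+\theta$, a direct computation gives
\[
c=v\sqrt{\frac{\theta}{u+\theta^3}},\qquad
\Theta=\frac{(m-1)v}{2(u+\theta^3)}+\frac{\theta(4-3\theta)|b|^2}{2(u+\theta^3)v}.
\]
We have $|b|\le u+1$. Up to factors $1+O(\eps)$, uniformly in $u\ge0$, we also have $u+\theta^3=u+1$ and $v=(2-\theta)(u+1)$. Hence $c$ lies between two positive constants. Since $2\le m\le(n+1)/2$,
\[
\Theta\le(m-1)\Big(1-\frac\theta2\Big)+\frac{\theta(4-3\theta)}{2(2-\theta)}+O(\eps)\le m-\frac34+O(\eps)\le\frac n2-\frac18
\]
for small $\eps$. Therefore $\sup H<n$ for each large $A$.
\end{proof}

\subsection{Minimal graphs over convex unions of balls}
The next result is our source of almost Fuchsian domains. Its second step adapts the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}.

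\begin{theorem}\label{convex}
Let $\Omega\subset\R^n$ be a $C^1$ domain that is a union of open balls centered in $\R^j$. Suppose that $\Omega$ contains a ball of radius $r_1$, and that $\overline\Omega$ is an intersection of closed balls of radius $r_2$. Then $\Omega$ is almost Fuchsian with constant $\lambda=1-c(r_1/r_2)^2$, where $c>0$ is absolute.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{HSW}, each bounded convex domain carries a unique positive function $u$ that vanishes on the boundary and has minimal graph, and this function is concave. Let $\Sigma$ be the graph for $\Omega$, with upward normal $\nu$. It is invariant under the action of $O(m)$ on $y$. Its dilates foliate $\HH^{n+1}$, so it bounds a minimizer. By Lemma \ref{stab}(b), its curvature tends to zero at infinity.

\emph{Step 1: the lower bound.} Let $\nu_z$ be the cosine of the angle between $\nu$ and the direction of $\infty$. The Euclidean principal curvatures $k_i^e$ are nonnegative, so $k_i=zk_i^e-\nu_z\ge-\nu_z$. If $z\le r_1/2$, then concavity and $\max u\ge r_1$ give $|Du|\ge r_1/(4r_2)$, and so $k_i\ge-\lambda$.

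Now let $z\ge r_1/2$. An inversion centered at a point $\zeta\in\R^n$ with $|\zeta-(x,y)|>2r_2$ maps $\Omega$ to a bounded convex domain. So the inequality above also holds with $\zeta$ in place of $\infty$. The directions of these points fill a cone of half-angle $2\arctan(z/2r_2)$, and again $k_i\ge-\lambda$.

\emph{Step 2: a second convexity.} Let $\pi:\R^{n+1,1}\to\R^{j+1,1}$ be the projection that forgets $Y$. It identifies $\HH^{n+1}/O(m)$ with a solid hyperboloid. Extend $u$ by zero, let $E=\{z\ge u\}$, and let $K$ be the closed convex hull of $\pi(E)$. We claim that $K=\pi(E)$.

Suppose not. The half-space over each of the balls forming $\Omega$ misses $E$ and is defined by a linear inequality in $\pi(X)$. It therefore misses $\pi^{-1}(K)$. Hence $u-z$ attains a maximum $\eps>0$ on $\pi^{-1}(K)$, at a point $X_0\in\HH^{n+1}$. By invariance, $u$ is a smooth function of $(x,|y|^2)$. So $z-u+\eps=F\circ\pi$ with $F$ smooth near $P_0=\pi(X_0)$. We have $F(P_0)=0$ and $F\ge0$ on $K$ near $P_0$. The linear function $L=DF(P_0)$ thus attains its minimum over $K$ at $P_0$.

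Since $K$ lies in the future cone, Carath\'eodory's theorem gives
\[
P_0=\sum_i\mu_iP_i+\xi,\qquad P_i=\pi(X_i),\quad X_i\in E,\quad\mu_i>0,\quad\sum_i\mu_i=1,
\]
with $\xi$ in the recession cone of $K$. Let $V$ be the span of $\xi$ and the vectors $P_i-P_0$. Then $L$ vanishes on $V$. By \eqref{lin}, the gradients of the functions $\alpha\circ\pi$, with $\alpha$ linear and $\alpha|_V=0$, have the same inner products at $X_i$ as at $X_0$. Choose a linear isometry of the tangent spaces that matches these gradients.

In particular $\nabla(L\circ\pi)\ne0$ at $X_i$. As $X_i$ minimizes $L\circ\pi$ on $E$, it lies on $\Sigma$ and $T_{X_i}\Sigma=\ker d(L\circ\pi)$. Let $e_1,\dots,e_n$ be an orthonormal basis of $\ker d(L\circ\pi)$ at $X_0$. Its image $e_1^i,\dots,e_n^i$ is an orthonormal basis of $T_{X_i}\Sigma$, and $\pi e_a^i-\pi e_a\in V$.

Let $\gamma_a^i$ be the geodesic of $\Sigma$ with velocity $e_a^i$. Minimality gives $\sum_a\ddot\gamma_a^i(0)=nX_i$ in $\R^{n+1,1}$. We can choose numbers $b_a^i$ and $b_a$, with $\sum_ib_a^i=0$, so that the curve
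\[
P^a(t)=\sum_i(\mu_i+tb_a^i)\,\pi\gamma_a^i(t)+(1+tb_a)\xi
\]
has initial velocity $\pi e_a$. This curve lies in $K$ for small $|t|$. Since $L$ annihilates $\pi e_a^i$ and $\xi$, we obtain
\[
0\le\sum_a(F\circ P^a)''(0)=\sum_aD^2F(\pi e_a,\pi e_a)+nL(P_0)=\sum_a\nabla^2(F\circ\pi)(e_a,e_a).
\]
The last sum is a positive multiple of the mean curvature of the graph of $u-\eps$, which is $-\eps n\nu_z/u<0$. This proves the claim.

\emph{Step 3: the upper bound.} By Step 2, at each $X\in\Sigma$ there is a linear function $L\circ\pi$ with gradient $\nu$ that attains its minimum over $E$ at $X$. Put $k_0=L(\pi X)$. By \eqref{lin}, the shape operator $A$ of $\Sigma$ satisfies $A\le k_0$, and the $Y$-component of $\nu\in\R^{n+1,1}$ is $k_0Y$. So $k_0$ is the principal curvature along the $O(m)$-orbits, and it is the largest one. Differentiating $k_0Y$ along a tangent vector $e$ gives
\[
2|Y|^2\,e(k_0)=\big\langle(A-k_0)e,\nabla^\Sigma|Y|^2\big\rangle .
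\]
Thus $k_0$ does not decrease along $-\nabla^\Sigma|Y|^2$. This vector is nonzero off the axis, since $|Y|=|y|/u$ has positive derivative in $|y|$.

Suppose that $k_0\not\equiv0$, and among its maximum points choose one with least $|Y|$. It must lie on the axis. There $k_0$ is the principal curvature in all $m$ directions $y_i$. Minimality and Step 1 give $mk_0\le j\lambda\le m\lambda$.
\end{proof}

\subsection{Hyperplanes in arithmetic manifolds}
Let $M_0=\HH^{n+1}/\Lambda$ be closed and arithmetic of simplest type. The number field and quadratic form defining $\Lambda$ determine a dense $\mathbb Q$-subspace of \emph{rational} elements of $\mathcal Q$. If $\ell$ is rational and $\{\ell=0\}$ is a hyperplane of $\HH^{n+1}$, then the stabilizer of $\ell$ in $\Lambda$ acts cocompactly on it.

\begin{lem}\label{helly}
Let $V_i=\{\ell_i=0\}$ be finitely many rational hyperplanes, and let $R>0$. There is a subgroup $G<\Lambda$ of finite index, with $\HH^{n+1}/G$ of injectivity radius greater than $R$, that has the following property. For each ball $B$ of radius $R$ there is $g\in G$ such that $g'\ell_i=g\ell_i$ whenever $g'\in G$ and $g'V_i$ meets $B$.
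\end{lem}

\begin{proof}
By \cite{HW12}, a subgroup of finite index in $\Lambda$ is the fundamental group of a compact special cube complex. We may assume that this subgroup is $\Lambda$ and, by residual finiteness, that the injectivity radius exceeds $R$. Fix $o\in\HH^{n+1}$ and a vertex $\tilde o$ of the universal cover of the complex.

The stabilizer $\Lambda_i$ of $\ell_i$ is quasiconvex. So any finite set of vertices lies in a convex subcomplex on which $\Lambda_i$ acts cocompactly \cite{SW}. Choose such a subcomplex $K_i$ containing $\tilde o$ and all $\gamma\tilde o$ with $\dist(\gamma o,V_i)\le R+\operatorname{diam}M_0$. These vertices form finitely many $\Lambda_i$-orbits. We now apply the connected intersection theorem of Haglund and Wise \cite[Theorem 4.25]{HW12}, in the form given by Shepherd \cite{She}. It provides a finite cover, with group $G$, in which each $K_i/(G\cap\Lambda_i)$ embeds and every subfamily of these complexes has connected intersection.

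Choose $\gamma\in\Lambda$ with $\gamma o$ within $\operatorname{diam}M_0$ of the center of $B$. Let $I$ be the set of $i$ for which some $G$-translate of $V_i$ meets $B$. If $g'V_i$ meets $B$, then $\gamma\tilde o\in g'K_i$. So the images of $\gamma\tilde o$ and $\tilde o$ can be joined within the intersection indexed by $I$. Lifting this path gives $g\in G$ with $\gamma\tilde o\in gK_i$ for all $i\in I$. Now $g'K_i$ meets $gK_i$, and embeddedness gives $g^{-1}g'\in\Lambda_i$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Flat dumbbells}
Fix a smooth function $\varphi:\R\to[0,1]$ with $\varphi=0$ on $(-\infty,0]$, $\varphi=1$ on $[30,\infty)$ and $|\varphi''|\le1/100$. For $a>0$ put
\begin{gather*}
Q=\{|x_1|+|x_2|\le a+40\}\times[1,2]^{j-2}\subset\R^j,\\
C_a=\{x\in Q:\ x_2^2\le\varphi(|x_1|-a)\}.
\end{gather*}
The dumbbell $C_a$ consists of two $j$-dimensional ends $C_a^\pm=C_a\cap\{\pm x_1\ge a\}$ and a neck in the $(j-1)$-plane $\{x_2=0\}$. The ends are mirror images, and changing $a$ only translates them.

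Choose $0<\eta<1$, and then $\eps>0$ with $\eps|x|^2<\eta/4$ on $Q$. Set
\[
\rho(x_1)=\varphi(|x_1|-a)+\eta,\qquad W(x)=1-\frac{x_2^2}{\rho(x_1)}-\eps|x|^2 .
\]
Then $W\le1$, and $W>0$ on $C_a$. We also use the orthonormal coordinates $s_1=(x_1+x_2)/\sqrt2$, $s_2=(x_1-x_2)/\sqrt2$ and $s_i=x_i$ for $i\ge3$, in which $Q$ is a box. We write $\pa_i=\pa/\pa s_i$.

The function $W$ is not concave, but it has two weaker properties.

\begin{lem}\label{W}
{\rm(a)} Each segment crossing $Q$ in the direction $s_1$ or $s_2$ meets $\{x_2^2\le2\rho\}$ in an interval. On this interval $W''\le-1/4$ and $\max W>0$. Outside it $W<-1$.

{\rm(b)} For each $x_0\in Q$ there is a M\"obius map $T$ of $\R^j$, depending smoothly on $x_0$, with the following properties. It fixes $x_0$ and preserves the hyperplanes $\{x_i=\mathrm{const}\}$ through $x_0$ for $i\ge3$. The function $\widetilde W=(|T'|^2W)\circ T^{-1}$ has Hessian at most $-\eps$ at $x_0$.
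\end{lem}

\begin{proof}
In the coordinates $x$ we have
\begin{equation}\label{hess}
D^2W(v,v)=-\frac2\rho\Big(v_2-\frac{x_2\rho'}{\rho}v_1\Big)^2+\frac{\rho''x_2^2}{\rho^2}v_1^2-2\eps|v|^2 .
\end{equation}
Since $\rho>0$ and $|\rho''|\le1/100$ on $\R$, we have $\rho'^2\le\rho/50$. So $|(\sqrt{2\rho})'|\le1/10$, and $|x_2\rho'/\rho|\le1/5$ where $x_2^2\le2\rho$. Each segment in (a) meets $\{x_2=0\}$, and (a) follows.

For (b), let $\gamma=(W_{x_1},W_{x_2},0,\dots,0)$ at $x_0$, let $b=-\gamma/2$, and set
\[
T(x_0+v)=x_0+\frac{v-|v|^2b/2}{1-b\cdot v+|b|^2|v|^2/4}.
\]
Taylor expansion at $x_0$ gives
\begin{align*}
D^2\widetilde W(v,v)={}&D^2W(v,v)+2(b\cdot v)(DW\cdot v)+2W(b\cdot v)^2\\
&+(b\cdot DW+W|b|^2)|v|^2 .
\end{align*}
By \eqref{hess} and $|\gamma|\ge2|x_2|/\rho$, the first term is at most $(|\gamma|^2/4-2\eps)|v|^2$. The last term is at most $-|\gamma|^2|v|^2/4$. Since $|DW-\gamma|\le2\eps|x_0|$, the other two sum to at most
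\[
-\tfrac12(\gamma\cdot v)^2+2\eps|x_0||v||\gamma\cdot v|\le2\eps^2|x_0|^2|v|^2\le\eps|v|^2.\qedhere
\]
\end{proof}

We now thicken the dumbbell by a small amount $\kappa>0$. Constants may depend on $a,\eta,\eps$, but not on $\kappa$. The metric $I-\frac12\kappa^2D^2W$ splits off the coordinates $s_3,\dots,s_j$. Following the orthogonal trajectories of the hyperplanes $\{s_1=\mathrm{const}\}$, we obtain a map
\[
p:Q\to\R^j,\qquad p(s)=s+O(\kappa^2)\quad\text{in every }C^k.
\]
It is the product of a map of $(s_1,s_2)$ with the identity, and $\pa_1p\perp\pa_2p$ in this metric. Define
\[
\ell_s(X)=\kappa^2W(p(s))-|X-p(s)|^2\in\mathcal Q .
\]
Write $\pa_1\pa_2p=\alpha\,\pa_1p+\beta\,\pa_2p$. Orthogonality then gives the conjugate net equation
\begin{equation}\label{net}
\pa_1\pa_2\ell=\alpha\,\pa_1\ell+\beta\,\pa_2\ell .
\end{equation}
All other mixed derivatives of $\ell$ vanish.

A \emph{slice} $Q'$ of $Q$ is obtained by fixing some of the coordinates $s_i$, possibly none. Put
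\[
\Phi_{Q'}=\max_{s\in Q'}\ell_s,\qquad\Omega(Q')=\{\Phi_{Q'}>0\}\cap\R^n .
\]
Thus $\Omega(Q')$ is the union of the balls with center $p(s)$ and radius $\kappa\sqrt{W(p(s))}$, over those $s\in Q'$ with $W(p(s))>0$.

Fix a large ball $\mathbb B\subset\R^{n+1}$ about the origin. For small $\kappa$ and $X\in\mathbb B$, the function $\ell_s(X)$ is uniformly concave in $s$, so $\Phi_{Q'}$ is $C^1$. By Lemma \ref{W}(a), and since $s_i\ge1$ for $i\ge3$,
\begin{equation}\label{nonzero}
\pa_i(W\circ p)\ne0\quad\text{for all $i$, wherever }W\circ p=0.
\end{equation}
Suppose that $\Omega(Q')\ne\emptyset$. Lemma \ref{W}(a) shows that $\{W\circ p>0\}\cap Q'$ is connected. It also shows that at each zero of $W\circ p$ there is a direction into $Q'$ with positive derivative. Hence $0$ is a regular value of $\Phi_{Q'}$. As $\Omega(Q')=\{|y|^2<\Phi_{Q'}(x,0,0)\}$ and $m\ge2$, its boundary is a connected $C^1$ hypersurface.

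For small $\kappa$ we have $C_a\subset\Omega(Q)$. Moreover $\overline{\Omega(Q)}$ lies in any given neighborhood of $C_a$ once $\eta$ and then $\kappa$ are small.

\subsection{Curvature estimate}

\begin{theorem}\label{AF}
For all small $\kappa$, every nonempty $\Omega(Q')$ is almost Fuchsian.
\end{theorem}

\begin{proof}
\emph{Step 1: concave families.} Let $B\subset\R^j$ be compact and convex, of any dimension. Let $f$ be a function on $B$ with $D^2f\le-c$ and $0<\max f\le C$. Let $q:B\to\R^j$ be $O(\kappa^2)$-close to the inclusion in $C^2$. We claim that the union of the balls with center $q(s)$ and radius $\kappa\sqrt{f(s)}$ satisfies the hypotheses of Theorem \ref{convex}, with $r_2=O(1/\kappa)$.

On the convex set $\{|X-s|\le C'\kappa\}$, the Hessian of $\kappa^2f(s)-|X-q(s)|^2$ in $(X,s)$ is at most
\[
-2|dX-dq|^2-(c\kappa^2-O(\kappa^3))|ds|^2\le-c'\kappa^2(|dX|^2+|ds|^2).
\]
Its maximum over $s$ is therefore a $C^1$ function of $X$ with Hessian at most $-c'\kappa^2$ and gradient $O(\kappa)$. Our union is the set where this function is positive, and the claim follows.

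By Lemma \ref{W}(a), this proves the theorem when $s_1$ or $s_2$ is fixed on $Q'$. From now on both are free, and we write $\Omega=\Omega(Q')$.

\emph{Step 2: local models.} Let $x_0\in Q'$ with $W(x_0)\ge0$. If $x_0$ lies on a face of $Q$ on which $s_1$ or $s_2$ is constant, then $\rho$ is constant near $x_0$, and we let $T$ be the identity. Otherwise take $T$ from Lemma \ref{W}(b). In both cases the intersection $B$ of $T(Q')$ with a small closed ball about $x_0$ is convex, and $\widetilde W$ is uniformly concave on $B$.

Let $\Omega_0\subset\Omega$ be the union of the balls with parameter $s\in T^{-1}(B)$. The extension of $T$ to $\R^n$ takes the ball with parameter $s$ to a ball centered in $\R^j$. The new center is $T(s)+O(\kappa^2)$ and the new squared radius is $\kappa^2(\widetilde W(T(s))+O(\kappa^2))$, with errors measured in $C^2$. By Step 1 and Theorem \ref{convex}, with $r_1\ge c\kappa$, the domain $\Omega_0$ bounds a minimal hypersurface $\Sigma_0$ with
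\begin{equation}\label{gap}
|k_i|\le1-c\kappa^4 .
\end{equation}
The domains $\Omega_0$ and $\Omega$ agree over a cube $|x-x_0|_\infty\le2r_0$, and $\operatorname{diam}\Omega_0\ge r_0$, where $r_0>0$ is independent of $\kappa$.

\emph{Step 3: comparison.} Let $E$ be a minimizer spanning $\Omega$. Consider $f=|y|^2+z^2/(2n)$. The trace of its hyperbolic Hessian on $(\nabla f)^\perp$ is at least $(2m-3)z^2>0$. Also $f\le\kappa^2$ on $\pa\Omega$. Therefore
\begin{equation}\label{low}
|y|+z\le C\kappa\qquad\text{on }\pa E.
\end{equation}
Let $d$ be the signed distance from $\Sigma_0$, and let $U=\pa E\cap\{|x-x_0|_\infty\le r_0\}$. The rescaling in Lemma \ref{stab} shows that $d\to0$ at the ideal boundary of $U$.

We also have $|d|\le C\log(1/\kappa)$ on $U$. Indeed, a point $X\in U$ lies in the convex hull of $\pa\Omega$, hence within bounded distance of a geodesic with endpoints in $\pa\Omega$. By \eqref{low}, one endpoint is within $C\kappa$ of $X$ and so lies in $\pa\Omega_0$. If the other does not, it is at distance at least $r_0/2$, and we may replace it by a point of $\pa\Omega_0$ at distance at least $r_0/3$. So $X$ is within bounded distance of the convex hull of $\pa\Omega_0$, and \eqref{gap} gives the bound.

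To improve this bound we use a barrier. Let $r$ be the distance from the axis and let $\chi=1/\cosh r=z/\sqrt{|y|^2+z^2}$. With $t=\tanh r$, the eigenvalues of $\nabla^2\chi/\chi$ are $2t^2-1$, $-t^2$ and $-1$, with multiplicities $1$, $j+1$ and $m-1$. So the trace of $\nabla^2\chi$ on any $n$-plane is at most $-\chi$. For $0<c_1<1$ put
\[
\psi=\sum_{i=1}^j\cosh\frac{c_1(x_i-x_{0,i})}{\kappa}.
\]
Where \eqref{low} holds we have $|\nabla\psi|+|\nabla^2\psi|\le Cc_1(z/\kappa)\psi\le C'c_1\chi\psi$. Fix $c_1$ small. Then the Hessian of $(1+\chi)\psi$ has negative trace on every $n$-plane there.

By \eqref{par}, the Hessian of $e^{|d|}$ has nonnegative trace on every $n$-plane where $d\ne0$. So for $\mu>0$ the function
\[
e^{|d|}-1-\mu(1+\chi)\psi
\]
has no positive local maximum on the stationary hypersurface $\pa E$. For $\mu=\kappa^{-C}e^{-c_1r_0/\kappa}$ it is negative on the lateral and ideal boundaries of $U$. Hence it is nonpositive on $U$, and
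\[
|d|\le C\kappa^{-C}e^{-c_1r_0/(2\kappa)}\qquad\text{on }\pa E\cap\{|x-x_0|_\infty\le r_0/2\}.
\]
This is much smaller than $\kappa^4$. So over $|x-x_0|_\infty\le r_0/4$ the boundary $\pa E$ is a smooth graph over $\Sigma_0$, and it satisfies \eqref{gap} with $c/2$ in place of $c$.

By \eqref{cone} and \eqref{low}, finitely many such cubes account for all of $\pa E$ when $\kappa$ is small. Thus $\Omega$ is almost Fuchsian. The maps $T$ depend smoothly on the fixed coordinates of $Q'$, so by compactness one bound on $\kappa$ works for all slices.
\end{proof}

\subsection{Passing to closed hypersurfaces}
Fix $\kappa$ as in Theorem \ref{AF}. The proper slices of $Q$ were included there because they appear as by-products of the next construction.

\begin{theorem}\label{closed}
There are almost Fuchsian manifolds $M_k$ covering $M_0$, of injectivity radius greater than $1$, whose domains $\Omega_k^-$ converge to $\Omega(Q)$.
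\end{theorem}

\begin{proof}
\emph{Step 1: a rational net.} Divide every side of $Q$ into the same number of equal parts, and let $\delta$ be the mesh. The map $s\mapsto\ell_s$ is a function of $(s_1,s_2)$ plus functions of the single variables $s_i$, $i\ge3$. Restrict the latter to the grid. Replace the former by the solution of the forward difference version of \eqref{net}, with the same data on the two lower sides.

This defines $\ell^v\in\mathcal Q$ for each vertex $v$. On every elementary square of the grid,
\begin{equation}\label{square}
\ell^{11}-\ell^{00}=(1+\alpha')(\ell^{10}-\ell^{00})+(1+\beta')(\ell^{01}-\ell^{00}),\qquad\alpha',\beta'=O(\delta).
\end{equation}
Apply the discrete Gronwall inequality to the first and then to the second difference quotients. It shows that $\ell^v$ and these quotients converge uniformly to $\ell_s$ and its derivatives as $\delta\to0$. For each $\delta$, an arbitrarily small change of the data and of the coefficients in the $(s_1,s_2)$ recursion makes every $\ell^v$ rational. This preserves \eqref{square} and the convergence.

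\emph{Step 2: cutting and pasting.} For each $v$ take a copy of $\mathbb B$, and cut it along the \emph{walls} $\{\ell^v=\ell^{v'}\}$, where $v'$ is adjacent to $v$. Glue each side of this wall in the copy $v$ to the opposite side of the same wall in the copy $v'$.

The walls in direction $i$ are $C^1$-close to hyperplanes $\{s_i=\mathrm{const}\}$. Two walls of one copy in the same direction are disjoint, because $\pa_i^2\ell<0$ on $\mathbb B$. Suppose that $X$ lies on exactly $k$ walls of the copy $v$. They span a $k$-cube of the grid. By \eqref{square}, the functions at all vertices of this cube agree at $X$, and no other wall of these copies contains $X$. Each of these $2^k$ copies is cut into $2^k$ orthants at $X$. The gluing assembles the orthants into $2^k$ groups, each containing every sign pattern once. Each group covers a neighborhood of $X$ once.

So the reglued space maps to $\mathbb B$ by a proper local homeomorphism, and each of its components is a copy of $\mathbb B$. On a component, the functions $\ell^v$ fit together to a Lipschitz function $\Phi$.

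Call the direction $i$ \emph{free} on a piece of the copy $v$ if $\ell^v\ge\ell^{v'}$ there for each neighbor $v'$ in that direction. Otherwise exactly one such neighbor has $\ell^{v'}\ge\ell^v$, and we say that $i$ is \emph{locked} at $\{v_i,v'_i\}$. By the gluing rule and \eqref{square}, these data are constant on each component.

Consider any sequence of components with $\delta\to0$. Along a subsequence, the locked coordinates converge and define a slice $Q'$. On the piece containing $X$, the vertex $v$ satisfies the first order conditions for maximizing $\ell_s(X)$ over $Q'$, up to $o(1)$. By uniform concavity it is within $o(1)$ of the maximum point. Thus $\Phi\to\Phi_{Q'}$ in the Lipschitz norm. There are two cases.

If $\Omega(Q')\ne\emptyset$, the boundary of $\{\Phi>0\}\cap\R^n$ converges to $\pa\Omega(Q')$ as in Lemma \ref{stab}(c). By Theorem \ref{AF}, this domain is eventually almost Fuchsian.

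If $\Omega(Q')=\emptyset$, any zero of $\Phi$ lies on a sphere $\{\ell^v=0\}$ that shrinks to a point $p(s)$ with $W(p(s))=0$. At that point $\pa_i\ell=\kappa^2\pa_i(W\circ p)\ne0$ for all $i$, by \eqref{nonzero}. So the sphere meets no wall, and it is an entire component of $\{\Phi=0\}$.

Now fix $\delta$ small. Call the components of the sets $\{\Phi=0\}\cap\HH^{n+1}$ the \emph{models}. They are finite in number. They are obtained from the hyperplanes $V_v=\{\ell^v=0\}$ by cutting and pasting along $V_v\cap V_{v'}$ for adjacent $v,v'$. We have shown that each model $S$ has the same ideal boundary as a minimal hypersurface $\Sigma_S$ with $|k_i|\le\lambda<1$. Near an ideal point, $S$ is a Lipschitz graph over a vertical hyperplane. Hence $S$ lies within bounded distance of $\Sigma_S$, and its path metric is bi-Lipschitz to the ambient distance. Let $S_0$ be the model on which all directions are free. Its domain tends to $\Omega(Q)$ as $\delta\to0$.

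\emph{Step 3: a cocompact hypersurface.} Fix $o\in S_0$, and apply Lemma \ref{helly} to the nonempty $V_v$ with $R$ large. Take one hyperplane for each pair $(v,g\ell^v)$ with $g\in G$, and cut and paste as before along all the $gV_v\cap gV_{v'}$. The group $G$ acts cocompactly on the resulting space. By Lemma \ref{helly}, over each ball of radius $R$ this space coincides with a single translate of the disjoint union of the models. Over the ball about $o$ it coincides with the models themselves.

Let $N$ be the component that contains $S_0$ near $o$. Minimizing segments in $N$ of length at most $R/2$ are bi-Lipschitz paths in $\HH^{n+1}$, with a constant independent of $R$. For large $R$, the local-to-global principle for quasi-geodesics \cite{CDP} shows that $N$ is properly and quasi-isometrically embedded, with constants independent of $R$. Consequently $N$ separates $\HH^{n+1}$, and its convex hull lies within a uniform distance of $N$. Moreover, about each of its points $N$ agrees with a translate of one model, on a ball whose radius tends to infinity with $R$.

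\emph{Step 4: a minimal hypersurface.} Let $G_0<G$ be the stabilizer of $N$ and its sides. In the convex cocompact manifold $\HH^{n+1}/G_0$, minimize perimeter among sets that agree with one side of $N$ outside a compact set. The convex hull provides barriers, so a minimizer exists. Its lift $E$ has boundary within a uniform distance of $N$, and is minimizing in every ball of radius $R$.

Let $R\to\infty$ and recenter at arbitrary points of $\pa E$. By Lemma \ref{stab}(a), $\pa E$ and the relevant translate of some $\Sigma_S$ have the same limit. So for large $R$, $\pa E$ is smooth with $|k_i|\le(1+\lambda)/2$. As it separates the two sides, it passes within bounded distance of $o$. One of its components therefore converges to $\Sigma_{S_0}$.

The stabilizer of this component acts cocompactly on it. The quotient of $\HH^{n+1}$ by this stabilizer is almost Fuchsian and covers $M_0$. Letting first $R\to\infty$ and then $\delta\to0$ gives the required sequence.
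\end{proof}

\subsection{Barriers}
Let $M$ be almost Fuchsian, of injectivity radius greater than $1$, and let $\tau$ be a CMC foliation of $M$. Lift $\tau$ to $\HH^{n+1}$ and choose its sign so that $\tau\to\pm\infty$ at $\Omega^\pm$. Put $E_t=\{\tau\le t\}$, and let $h(t)$ be the mean curvature of $\pa E_t$.

\begin{lem}\label{leaves}
{\rm(a)} We have $|h(t)|<n$. If $D^\pm\Subset\Omega^\pm$ are round discs whose hyperplanes are at distance $\sigma$, then
\[
\omega(h(t))\le\omega(h(t'))+\sigma\qquad\text{for }t<t'.
\]

{\rm(b)} Each $E_t$ is an almost minimizer.
\end{lem}

\begin{proof}
(a) The set $E_t$ is an $h(t)$-set with ideal boundary $\overline{\Omega^-}$. The set $\{\tau\ge t\}$ is a $(-h(t))$-set with ideal boundary $\overline{\Omega^+}$. So $|h(t)|<n$. By \eqref{cap}, we have $\tau<t$ where $d_{D^-}<\omega(h(t))$, and $\tau>t'$ where $d_{D^+}<-\omega(h(t'))$. No point satisfies both conditions. On the common perpendicular of the two hyperplanes, $d_{D^-}+d_{D^+}=\sigma$. The inequality follows.

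(b) In $M$, let $F$ minimize $\Per(F)+(n+1)|F\triangle E_t|$. By the density estimates, $F\triangle E_t$ is bounded. Suppose that $t'=\max_F\tau>t$. At a maximum point, $\pa F$ touches $\pa E_{t'}$ from inside. So it is regular there, with mean curvature $-(n+1)<h(t')$, which is impossible. Thus $F\subset E_t$. The same argument for the complements gives $F=E_t$.
\end{proof}

\subsection{Completing the proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that every almost Fuchsian manifold covering $M_0$ has a CMC foliation.

By Lemma \ref{visible} we can fix $0<h<n$ so that $Z_a^+=\mathcal H_h(C_a^+)$ contains a point with $x_1<a$. The sets $Z_a^+$ are translates of one another. So there is $a_0>0$ such that
\[
\min_{Z_a^+}x_1=a-a_0,
\]
and the minimum is attained in $\HH^{n+1}$. Let $Z_a^-=\mathcal H_h(C_a^-)$ be the mirror image of $Z_a^+$, and let $Z_a=Z_a^+\cup Z_a^-$.

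\medskip
\noindent\emph{Claim: $Z_a$ is an almost minimizer for every $a>a_0$.}
\medskip

By Theorem \ref{closed}, with $\eta$ and $\kappa$ tending to zero, there are almost Fuchsian manifolds $M_k$ with $C_a\subset\Omega_k^-$ and $\overline{\Omega_k^-}\to C_a$ in the Hausdorff sense. Each $\Omega(Q)$ is $C^1$, so there are discs on its two sides whose hyperplanes are arbitrarily close. We may therefore assume that Lemma \ref{leaves}(a) holds in $M_k$ with $\sigma_k\to0$.

Let $\tau_k$ be a CMC foliation of $M_k$, with regions $E_t^k$. It attains a maximum $t_k$ on $Z_a$, because $\pa_\infty Z_a\subset\Omega_k^-$. As $Z_a$ is an $h$-set, the leaf at level $t_k$ has mean curvature at most $h$. By Lemma \ref{leaves}(a), all the $E_t^k$ with $t\le t_k$ are $(h+o(1))$-sets.

Let $f_k(t)$ be the largest Euclidean distance from a point of the compact set $E_t^k\cup\overline{\Omega_k^-}$ to $Z_a\cup C_a$. It is continuous in $t$, and $f_k(-\infty)\to0$ as $k\to\infty$. We show that $f_k(t_k)\to0$. Otherwise, along a subsequence, there are $t_k'\le t_k$ and a fixed number $b$ with
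\[
f_k(t_k')=b,\qquad 0<b<\min\{a-a_0,\ e^{-\omega(h)}a\}.
\]
The sets $E_{t_k'}^k$ subconverge to an $h$-set $K$. By \eqref{cone}, their limit points on $\{z=0\}$ lie in $C_a$. Hence $\pa_\infty K\subset C_a$, and the largest distance from a point of $K$ to $Z_a\cup C_a$ is exactly $b$.

By Lemma \ref{invisible}, $\pa_\infty K\subset C_a^+\cup C_a^-$. By \eqref{cone}, a point of $K$ with $x_1=0$ would have $z\ge e^{-\omega(h)}a$. Its distance from $Z_a\cup C_a$ would then exceed $b$. So $K$ misses $\{x_1=0\}$. Its two halves are therefore $h$-sets with ideal boundaries in $C_a^\pm$, and they lie in the hulls $Z_a^\pm$. This contradicts $b>0$.

Since $Z_a\subset E_{t_k}^k$, we conclude that $E_{t_k}^k\to Z_a$. The claim follows from Lemma \ref{leaves}(b).

\medskip
For large $a$ no unit ball meets both halves of $Z_a$. So each $Z_a^\pm$ is an almost minimizer, and by translation this holds for all $a$. Now let $a\downarrow a_0$. The limit $Z_{a_0}$ is an almost minimizer. Its halves meet at a point $X_0\in\HH^{n+1}\cap\{x_1=0\}$. This point is a limit of boundary points of the $Z_a$, so the complement of $Z_{a_0}$ has positive lower density at $X_0$. But each half lies on one side of $\{x_1=0\}$, so it is regular at $X_0$ and has density $1/2$ there. The complement thus has density zero, a contradiction.
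\end{proof}

\subsection{Applications and remarks}
Let $E_0$ be one side of the minimal hypersurface in an almost Fuchsian manifold. For regions $E$ with $E\triangle E_0$ bounded, \eqref{flow} is the negative gradient flow of
\[
J_c(E)=\Per(E)-c\,\big(|E\setminus E_0|-|E_0\setminus E|\big).
\]
In a Fuchsian manifold its only minimizer, for $|c|<n$, is bounded by a slice.

\begin{cor}\label{two}
Let $4\le n\le6$ and let $M$ be as in Theorem \ref{main}. For some $c\in(-n,n)$, the energy $J_c$ has two distinct minimizers. Their boundaries are smooth closed stationary solutions of \eqref{flow}, homologous to $\Sigma$.
\end{cor}

\begin{proof}
By \eqref{par}, distant parallel hypersurfaces are barriers. So minimizers $E_c$ exist for $|c|<n$, and their boundaries stay in a compact set, locally uniformly in $c$. These boundaries are smooth because $n\le6$. For $c<c'$, comparison with the union and the intersection gives $E_c\subset E_{c'}$. The two boundaries are disjoint by the maximum principle. By \eqref{cap}, the sets $E_c$ have union $M$ and empty intersection. If each $E_c$ were unique, compactness would make the family continuous. The function equal to $\omega(c)$ on $\pa E_c$ would then be a CMC foliation.
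\end{proof}

The proof needs an integer $j$ with three properties. Lemma \ref{visible} needs $j>n/2-1$. Theorem \ref{convex} and Lemma \ref{invisible} need $j\le n/2$. The dumbbell needs $j\ge2$, so that its neck has positive dimension. No such integer exists for $n=2$ or $n=3$. Theorem \ref{main} does show that a proof of Thurston's conjecture cannot rely only on properties of almost Fuchsian manifolds that hold in all dimensions, such as the uniqueness of the minimal hypersurface or the mean convexity of its parallel hypersurfaces.

\end{document}
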